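\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtau}{\>\mathrm{d}\tau}
\newcommand{\lapl}{\Delta}
\newcommand{\ilapl}{\Delta^{-1}}
\newcommand{\gb}{\nabla}
\newcommand{\sgb}{\nabla^\perp}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\Jb}{{\boldsymbol{J}}}
\newcommand{\fv}{f_{\vb}}
\newcommand{\Proj}{\mathsf{P}}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\DN}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\w}{\omega}
\newcommand{\wb}{\bar{\omega}}
\newcommand{\wt}{\tilde{\omega}}
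\newcommand{\fb}{\bar{f}}
\newcommand{\dw}{\delta\omega}
\newcommand{\dps}{\delta\psi}
\newcommand{\dv}{\delta\vb}
\newcommand{\ws}{\omega^{\sharp}}
\newcommand{\pss}{\psi^{\sharp}}
\newcommand{\kpz}{\kappa_0}
\newcommand{\kpf}{\kappa_f}

\begin{document}

\title[Determining modes and nodes on the $\beta$-plane]%
{Determining modes and nodes on the $\beta$-plane:\\
a short proof by weighted enstrophy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miyajima and Wirosoetisno bounded the number of determining modes and nodes of the 2d Navier--Stokes equations on the periodic $\beta$-plane by two terms.
One is a multiple of $(\eps M_0)^{1/2}$, where $\eps\sim1/\beta$ and $M_0$ measures the forcing; the other is a power of the Grashof number that depends on the spectrum of the zonal forcing.
We give a short self-contained proof, which also shows that the second term and the spectral hypotheses can be dropped.
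A single weighted enstrophy estimate yields an alternative: either all solutions converge to one another, or $\eps M_0$ is so large that the non-rotating argument already suffices.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

A Coriolis parameter that varies with latitude organises two-dimensional flows into east--west, or zonal, currents \cite{rhines:75}.
When its gradient $\beta\sim1/\eps$ is large, fewer observations should therefore be needed to identify the long-time behaviour of a solution.
Miyajima and Wirosoetisno \cite{mw:19} (see also \cite{miyajima:th}) proved this for the Navier--Stokes equations (NSE) on the periodic $\beta$-plane, in the form of $\eps$-dependent bounds on the number of determining modes and nodes.

Their proof starts from the theorem of Al-Jaboori and Wirosoetisno \cite{aw:11} that the non-zonal enstrophy is eventually $O(\eps)$.
That theorem rests on an identity for Rossby wave triads, integration by parts in time and higher Sobolev bounds on the solution.
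The zonal vorticity is then split at an auxiliary wavenumber, its tail is estimated, and the wavenumber is chosen separately for three classes of forcing, once for modes and once for nodes.

The proof given here needs none of these steps.
We subtract the steady solution of the linear problem and measure enstrophy with a weight that cancels the interaction with its zonal part exactly.
Used twice, this estimate shows that all solutions converge to one another when $\eps$ is below an explicit threshold.
Above the threshold, the bounds to be proved follow from the classical estimates, in which rotation plays no part.
Apart from the well-posedness of the NSE, we use only the inequalities of Poincar\'e, Sobolev and Gronwall.

That the dynamics is trivial for small enough $\eps$ was already shown in \cite{aw:11}; what matters here is the size of the threshold.
For fixed viscosity and a forcing of fixed shape with large Grashof number $\Gr_0$, Farhat, Kumar and Martinez \cite{fkm:24}, in their study of the attractor dimension, quantified the condition of \cite{aw:11} as $\eps\lesssim\Gr_0^{-9/2}(1+\log\Gr_0)^{-1/2}$.
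Ours is $\eps\lesssim\Gr_0^{-2}$, which is just where the bounds of \cite{mw:19} begin to improve on the classical ones.
We obtain no such improvement for slower rotation.

The tools are old.
The weighted enstrophy is the pseudomomentum behind the Rayleigh--Kuo stability criterion \cite{kuo:49}, whose nonlinear inviscid theory is due to Arnold \cite{arnold:65} and, on the $\beta$-plane, to Shepherd \cite{shepherd:87,shepherd:88} among others.
Related quadratic forms have been applied to viscous flows by Tsang and Young \cite{tsang-young:08} and by Gallay and \v{S}ver\'ak \cite{gallay-sverak:21}.
The linear steady problem is a periodic version of Munk's model of ocean circulation \cite{munk:50}.
The non-rotating estimates, which we reprove in a few lines, follow Jones and Titi \cite{jones-titi:93}, in the vorticity form used by Ilyin and Titi \cite{ilyin-titi:06}.

\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

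We keep the notation of \cite{mw:19}.
Let $\Dom=[0,L]\times[-L/2,L/2]$ be periodic in both directions and let $\kpz=2\pi/L$.
The vorticity $\w$ has zero mean and obeys
\begin{equation}\label{q:dwdt}
   \dy_t\w + \dy(\psi,\w) + \frac{\kpz}{\eps}\,\dy_x\psi = \mu\lapl\w + f,
\end{equation}
where $\psi=\ilapl\w$ has zero mean, the velocity is $\vb=\sgb\psi=(-\dy_y\psi,\dy_x\psi)$, and
\begin{equation}\label{q:jac}
   \dy(\psi,q) := \dy_x\psi\,\dy_yq-\dy_y\psi\,\dy_xq = \gb\cdot(q\,\sgb\psi).
\end{equation}
In \cite{mw:19}, $\w$ and $f$ are also odd in $y$; this is allowed here but not needed.
We write $\bar u(y)$ for the average of $u$ over $x$ and $\tilde u:=u-\bar u$.

The forcing $f=\sgb\cdot\fv$ is independent of time and lies in $H^2(\Dom)$.
With $|\gb^mu|_{L^2}:=|(-\lapl)^{m/2}u|_{L^2}$, we put
\begin{equation}\label{q:gr}
   \nu_0 := \mu\kpz^2,\qquad
   \Gr_m := \frac{|\gb^m\fv|_{L^2}}{(\mu\kpz)^{2-m}},\qquad
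   M_0 := c_0\,\Gr_2\,\Gr_3\,(1+\Gr_0^2).
\end{equation}
Here $c_0=c_0(\nu_0)>0$ is the constant called $c_3$ in \cite{mw:19}, whose value is immaterial for us.
We take $\fv$ to be solenoidal with zero mean, since this leaves $f$ unchanged and can only decrease the $\Gr_m$.

The operator $\dy_x\ilapl$ is bounded and antisymmetric in every $H^m$, so the usual theory of the 2d NSE applies \cite{temam:97}.
Each $\vb(0)\in L^2$ gives a unique global solution, and for $t>0$ the vorticity is continuous with values in $H^2$ and locally square integrable with values in $H^3$.
This justifies all the computations below.


\section{Background and Main Results}\label{s:results}

Let $\w$ and $\ws$ be two solutions of \eqref{q:dwdt} with the same forcing, and write $\dw:=\w-\ws$, $\dps:=\ilapl\dw$ and $\dv:=\sgb\dps$.
Let $\Proj_\kappa$ be the projection onto Fourier modes with $|\kb|\le\kappa$.
These modes are \emph{determining} \cite{foias-prodi:67} if, for every such pair, $|\Proj_\kappa\dw(t)|_{L^2}\to0$ as $t\to\infty$ implies
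\begin{equation}\label{q:sync}
   \lim_{t\to\infty}|\dw(t)|_{L^2}=0.
\end{equation}
A finite set $\DN\subset\Dom$ is a set of \emph{determining nodes} \cite{foias-temam:84} for the velocity if \eqref{q:sync} follows from $\dv(\xb,t)\to0$ for all $\xb\in\DN$, and for the vorticity if it follows from $\dw(\xb,t)\to0$ for all $\xb\in\DN$.
The definition in \cite{mw:19} uses values of the vorticity while the proof there uses values of the velocity, so we treat both.

Without rotation, Jones and Titi \cite{jones-titi:93} showed that it is enough to take $\kappa/\kpz>c\,\Gr_0^{1/2}$, or $N>c\,\Gr_0$ velocity nodes.
The results of \cite[Theorems 4 and 5]{mw:19} assume that the Fourier coefficients of $\fb$ (a)~vanish beyond a wavenumber $\kpf$, (b)~decay algebraically with exponent $s>5/2$, or (c)~decay exponentially at rate $\alpha$.
They state that the modes are determining, and that $N$ determining nodes exist, when respectively
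\begin{align}
   \kappa/\kpz &> C\max\bigl\{(\eps M_0)^{1/4},\,Z\bigr\}
	&&\text{and $\eps$ is sufficiently small},\label{q:mwm}\\
   N &> C\max\bigl\{(\eps M_0)^{1/2},\,Z'\bigr\}
	&&\text{and $\eps M_0\le c\,\nu_0$}.\label{q:mwn}
\end{align}
The constants $C$ depend on $\nu_0$, and on $s$ in case (b).
With $F_\alpha$ standing for functions of logarithmic growth, the second terms are
\begin{align*}
   &\text{(a)} & Z&=(\kpf/\kpz)^{3/8}\,\Gr_0^{1/4},
	& Z'&=(\kpf/\kpz)^{1/3}\,\Gr_0^{2/3};\\
   &\text{(b)} & Z&=\Gr_0^{(2s+5)/(8s+14)},
	& Z'&=\Gr_0^{(4s+5)/(6s+5)};\\
   &\text{(c)} & Z&=F_\alpha(\nu_0^{-1/2}\Gr_0)^{3/8}\,\Gr_0^{1/4},
	& Z'&=F_\alpha(\nu_0^{-1}\Gr_0^{2/3})^{1/3}\,\Gr_0^{2/3}.
\end{align*}

We prove these statements without $Z$ and $Z'$, and with no condition on the spectrum of $\fb$.

\begin{theorem}\label{t:modes}
There is a constant $c_1(\nu_0)$ such that, for every $f\in H^2(\Dom)$ and every $\eps>0$, the modes $|\kb|\le\kappa$ are determining whenever
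\begin{equation}\label{q:modes}
   \kappa/\kpz > c_1\,(\eps M_0)^{1/4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:nodes}
Let $\DN$ be a set of $N$ points containing a uniform $n\times n$ grid on $\Dom$, where $n=\lfloor\sqrt N\rfloor$.
There are constants $c_2(\nu_0)$ and $c_3(\nu_0)$ such that, for every $f\in H^2(\Dom)$ and every $\eps>0$, the nodes $\DN$ are determining
\begin{align}
   &\text{for the velocity if}\quad N > c_2\,(\eps M_0)^{1/2},\label{q:nodesv}\\
   &\text{for the vorticity if}\quad N > c_3\,\eps M_0.\label{q:nodesw}
\end{align}
\end{theorem}

\noindent
Theorem~\ref{t:modes} contains all three cases of \eqref{q:mwm}.
In the range of \eqref{q:mwn} one has $\eps M_0\le(c\,\nu_0)^{1/2}(\eps M_0)^{1/2}$, whatever the value of $c$, so Theorem~\ref{t:nodes} contains all three cases of \eqref{q:mwn} for either kind of node.

Rotation enters the proofs only through the following result.

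\begin{theorem}\label{t:stab}
There is an absolute constant $\sigma>0$ such that, if
\begin{equation}\label{q:fast}
   \eps\,\Gr_3\,(1+\Gr_0)\le\sigma\nu_0^2,
\end{equation}
then \eqref{q:sync} holds for any two solutions of \eqref{q:dwdt}.
\end{theorem}

\noindent
Under \eqref{q:fast}, every set of modes or nodes is thus determining.
Suppose instead that \eqref{q:fast} fails.
Since $\Gr_2\ge\nu_0^2\,\Gr_0$ by Poincar\'e's inequality and $1+\Gr_0^2\ge\frac12\Gr_0(1+\Gr_0)$, we then have
\begin{equation}\label{q:slow}
   \eps M_0 \ge \tfrac12c_0\,\nu_0^2\,\Gr_0^2\cdot\eps\,\Gr_3\,(1+\Gr_0)
	\ge \tfrac12c_0\,\sigma\nu_0^4\,\Gr_0^2.
\end{equation}
For suitable $c_1$, $c_2$ and $c_3$, conditions \eqref{q:modes}, \eqref{q:nodesv} and \eqref{q:nodesw} therefore imply, respectively,
\begin{equation}\label{q:classical}
   \kappa/\kpz > c\,\Gr_0^{1/2},\qquad N > c\,\Gr_0,\qquad N > c\,\Gr_0^2,
\end{equation}
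with the absolute constant $c$ as large as we please.
So after proving Theorem~\ref{t:stab} in \S\ref{s:stab}, we need only check, in \S\ref{s:modes} and \S\ref{s:nodes}, that the $\eps$-independent conditions \eqref{q:classical} are sufficient.


\section{Proof: Global Stability}\label{s:stab}

From now on we use the variables $\kpz\xb$, $\nu_0t$, $\w/\nu_0$ and $f/\nu_0^2$ without renaming them, and write $\kappa$ for $\kappa/\kpz$.
The domain then has side $2\pi$, and \eqref{q:dwdt} and the equation for $\dw$ read
\begin{align}
   &\dy_t\w + \dy(\psi,\w) + b\,\dy_x\psi = \lapl\w + f,
	\qquad b:=1/(\eps\nu_0),\label{q:w}\\
   &\dy_t\dw + \dy(\pss,\dw) + \dy(\dps,\w) + b\,\dy_x\dps = \lapl\dw.\label{q:dw}
\end{align}
We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, $|\cdot|_p$ for the norm of $L^p$, and $c$ for positive absolute constants, independent of $\sigma$, that may change from line to line.
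In these variables $|\gb^{-1}f|=\Gr_0$ and $|\lapl f|=\Gr_3/\nu_0^3$, so \eqref{q:fast} becomes
\begin{equation}\label{q:small}
   (1+\Gr_0)\,|\lapl f|\le\sigma b.
\end{equation}

For $u$ of zero mean, we have the Poincar\'e and Sobolev inequalities
\begin{equation}\label{q:sob}
   |u|\le|\gb u|,\qquad |u|_4\le c\,|\gb u|,\qquad |u|_\infty\le c\,|\lapl u|;
\end{equation}
the last gives $|\gb\ilapl u|_\infty\le c\,|\gb u|$.
Testing \eqref{q:w} with $\w$ yields $\ddt|\w|^2+|\gb\w|^2\le\Gr_0^2$, so for any $b$ every solution satisfies
\begin{equation}\label{q:ens}
   \limsup_{t\to\infty}|\w(t)|\le\Gr_0,\qquad
   \limsup_{t\to\infty}\int_t^{t+1}|\gb\w|^2\dtau\le2\,\Gr_0^2.
\end{equation}

In the rest of this section we assume \eqref{q:small}, and decrease $\sigma$ finitely many times.
Let $\w_*=\lapl\psi_*$ be the zero-mean solution of the linear steady problem
\begin{equation}\label{q:munk}
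   b\,\dy_x\psi_* = \lapl\w_*+f,
   \qquad\text{that is,}\qquad
   \w_{*\kb}=\frac{f_\kb}{|\kb|^2-\im\,b\,k_1/|\kb|^2}.
\end{equation}
The modulus of the denominator is at least $|\kb|^2$, and at least $b/|\kb|^2$ when $k_1\ne0$.
Hence
\begin{equation}\label{q:wstar}
   |\gb\w_*|\le\Gr_0\qquad\text{and}\qquad|\wt_*|\le|\lapl f|/b.
\end{equation}
The zonal part $\wb_*$ need not be small.
However, with $a(y):=\dy_y\wb_*$ we have $\dy(\phi,\wb_*)=a\,\dy_x\phi$ for any $\phi$, so advecting $\wb_*$ has the effect of replacing $b$ by $b+a$.
We undo this with the weight
\begin{equation}
   \rho(y):=\frac{b}{b+a(y)}.
\end{equation}
Since $a$ has zero mean and $a'=-\fb$, we have $|a|_\infty+|a'|_\infty\le c\,|\lapl f|$.
For small $\sigma$, \eqref{q:small} then gives $|a|_\infty\le b/2$ and
\begin{equation}\label{q:rho}
   |\rho-1|_\infty+|\rho'|_\infty\le\frac{c\,\sigma}{1+\Gr_0}\le\frac14.
\end{equation}

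\begin{lemma}\label{t:weight}
Let $\psi$ be the streamfunction of any solution of \eqref{q:w}, and let $q$ have zero mean and satisfy
\begin{equation}\label{q:q}
   \dy_tq+\dy(\psi,q)+(b+a)\,\dy_x\ilapl q=\lapl q-\gb\cdot\Jb.
\end{equation}
If $\sigma$ is small enough, then for all large $t$
\begin{equation}\label{q:weight}
   \ddt(\rho q,q)+|\gb q|^2\le16\,|\Jb|^2.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{q:q} with $\rho q$.
The third term contributes $b\,(\dy_x\ilapl q,q)=0$, and integrating the others by parts gives
\begin{equation*}
   \frac12\ddt(\rho q,q)+(\rho\gb q,\gb q)
	=\frac12(\rho'\dy_x\psi,q^2)-(\rho'q,\dy_yq)+(\Jb,\gb(\rho q)).
\end{equation*}
By \eqref{q:ens}, $|\dy_x\psi|\le|\w|\le1+\Gr_0$ for large $t$.
By \eqref{q:sob} and \eqref{q:rho}, the first two terms on the right are then at most
\begin{equation*}
   |\rho'|_\infty\bigl(|\dy_x\psi|\,|q|_4^2+|q|\,|\gb q|\bigr)
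	\le c\,\sigma\,|\gb q|^2\le\tfrac18|\gb q|^2,
\end{equation*}
and the last is at most $2\,|\Jb|\,|\gb q|\le\frac18|\gb q|^2+8\,|\Jb|^2$.
Since $\rho\ge\frac34$, \eqref{q:weight} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We first apply the lemma to $r:=\w-\w_*$.
Subtract \eqref{q:munk} from \eqref{q:w} and expand
\begin{equation*}
   \dy(\psi,\w)=\dy(\psi,r)+a\,\dy_x\ilapl r+\dy(\psi,\wt_*)+\dy(\tilde\psi_*,\wb_*).
\end{equation*}
By \eqref{q:jac}, $r$ solves \eqref{q:q} with $\Jb=\wt_*\sgb\psi+\wb_*\sgb\tilde\psi_*$.
Using \eqref{q:sob}, \eqref{q:wstar} and \eqref{q:small} in turn, we find
\begin{align*}
   |\Jb| &\le|\wt_*|\,|\gb\psi|_\infty+|\wb_*|_4\,|\gb\tilde\psi_*|_4
	\le c\,|\wt_*|\,\bigl(|\gb\w|+|\gb\w_*|\bigr)\\
	&\le c\,\frac{|\lapl f|}{b}\,\bigl(\Gr_0+|\gb r|\bigr)
	\le c\,\sigma\,\bigl(1+|\gb r|\bigr).
\end{align*}
For small $\sigma$, \eqref{q:weight} thus gives $\ddt(\rho r,r)+\frac12|\gb r|^2\le c\,\sigma^2$.
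As $\frac34|r|^2\le(\rho r,r)\le\frac54|\gb r|^2$, Gronwall's inequality shows that $|r|\le c\,\sigma$ eventually.
Therefore
\begin{equation}\label{q:close}
   |\w-\wb_*|\le|r|+|\wt_*|\le c\,\sigma\qquad\text{for all large $t$}.
\end{equation}

We next apply the lemma to $\dw$.
By \eqref{q:dw}, it solves \eqref{q:q} with $\pss$ in place of $\psi$ and $\Jb=(\w-\wb_*)\sgb\dps$.
For large $t$, \eqref{q:close} gives
\begin{equation*}
   |\Jb|\le|\w-\wb_*|\,|\gb\dps|_\infty\le c\,\sigma\,|\gb\dw|.
\end{equation*}
For small $\sigma$ we obtain $\ddt(\rho\,\dw,\dw)+\frac12|\gb\dw|^2\le0$, and $|\dw|$ decays exponentially.
\end{proof}


\section{Proof: Determining Modes}\label{s:modes}

Here and in \S\ref{s:nodes}, $b$ is arbitrary and $o(1)$ denotes a function of $t$ that tends to zero as $t\to\infty$.
We use a special case of the Gronwall lemma of \cite{fmtt:83,jones-titi:93}.

\begin{lemma}\label{t:gronwall}
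Let $\xi\ge0$ be locally absolutely continuous, let $h\ge0$, and let $\Lambda$ be a constant.
If $\xi'+(\Lambda-h)\,\xi\le o(1)$ and $\limsup_{t\to\infty}\int_t^{t+1}h\dtau<\Lambda$, then $\xi(t)\to0$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ and $t_0$ such that $\int_t^{t+1}h\dtau\le\Lambda-\theta$ for $t\ge t_0$.
For $t\ge t'\ge t_0$, the integrating factor satisfies $\exp\int_{t'}^t(h-\Lambda)\dtau\le\ex^{\Lambda}\ex^{-\theta(t-t')}$, and the claim follows by variation of constants.
\end{proof}

Both modal and nodal observations will be used through the next criterion.

\begin{lemma}\label{t:obs}
Suppose that, for some constant $\lambda>\Gr_0$,
\begin{equation}\label{q:obs}
   \lambda\,\bigl(|\dv|_\infty^2+|\dw|^2\bigr)\le|\gb\dw|^2+o(1).
\end{equation}
Then \eqref{q:sync} holds.
\end{lemma}

\begin{proof}
Testing \eqref{q:dw} with $\dw$ gives
\begin{equation*}
   \frac12\ddt|\dw|^2+|\gb\dw|^2=-(\dv\cdot\gb\w,\dw)
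	\le\lambda\,|\dv|_\infty^2+\frac{|\gb\w|^2}{4\lambda}\,|\dw|^2.
\end{equation*}
Adding \eqref{q:obs}, we get $\ddt|\dw|^2+\bigl(2\lambda-|\gb\w|^2/(2\lambda)\bigr)|\dw|^2\le o(1)$.
Lemma~\ref{t:gronwall} applies by \eqref{q:ens}, because $\Gr_0^2/\lambda<2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modes}]
By Theorem~\ref{t:stab} and \eqref{q:slow}, we may assume the first condition in \eqref{q:classical}.
If $|\Proj_\kappa\dw|\to0$, then also $|\Proj_\kappa\dv|_\infty\to0$, as there are finitely many low modes.
For the high modes, $|(1-\Proj_\kappa)\dw|\le|\gb\dw|/\kappa$ and, by Cauchy--Schwarz,
\begin{equation*}
   |(1-\Proj_\kappa)\dv|_\infty\le\sum_{|\kb|>\kappa}\frac{|\dw_\kb|}{|\kb|}
	\le c\,\Bigl(\sum_{|\kb|>\kappa}|\kb|^{-4}\Bigr)^{1/2}|\gb\dw|
	\le\frac{c}{\kappa}\,|\gb\dw|.
\end{equation*}
So \eqref{q:obs} holds with $\lambda=\kappa^2/c$, which exceeds $\Gr_0$ by \eqref{q:classical}.
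\end{proof}


\section{Proof: Determining Nodes}\label{s:nodes}

We need the following interpolation inequality of \cite{jones-titi:93}: for $\DN$ as in Theorem~\ref{t:nodes} and periodic $u\in H^2$,
\begin{equation}\label{q:interp}
   |u|_\infty^2+|\gb u|^2\le c\,N\max_{\xb\in\DN}|u(\xb)|^2+\frac{c}{N}\,|\lapl u|^2.
\end{equation}
To see this, let $Q$ be a cell of the grid, let $D^2u$ be the Hessian of $u$, and let $\ell$ be the affine function with the same mean and mean gradient on $Q$ as $u$.
The Poincar\'e and Sobolev inequalities, rescaled from the unit square, give
\begin{equation*}
   |u-\ell|_{L^\infty(Q)}+|\gb(u-\ell)|_{L^2(Q)}\le\frac{c}{n}\,|D^2u|_{L^2(Q)}.
\end{equation*}
The same two norms of $\ell$ are at most a constant times the largest value of $|\ell|$ at a corner of $Q$.
The corners lie in $\DN$, so
\begin{equation*}
   |u|_{L^\infty(Q)}+|\gb u|_{L^2(Q)}\le c\max_{\xb\in\DN}|u(\xb)|+\frac{c}{n}\,|D^2u|_{L^2(Q)}.
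\end{equation*}
Squaring and summing over the cells gives \eqref{q:interp}, since $N/4\le n^2\le N$ and $|D^2u|=|\lapl u|$.

\begin{proof}[Proof of Theorem \ref{t:nodes}]
By Theorem~\ref{t:stab} and \eqref{q:slow}, we may assume the second condition in \eqref{q:classical} for velocity nodes and the third for vorticity nodes.

Suppose that $\dv\to0$ on $\DN$.
We apply \eqref{q:interp} to the components of $\dv$, noting that $|\gb\dv|=|\dw|$ and $|\lapl\dv|=|\gb\dw|$.
This gives \eqref{q:obs} with $\lambda=N/c>\Gr_0$, and Lemma~\ref{t:obs} yields \eqref{q:sync}.

Now suppose that $\dw\to0$ on $\DN$.
Testing \eqref{q:dw} with $-\lapl\dw$, which again removes the term in $b$, and using \eqref{q:sob}, we have
\begin{align*}
   \ddt|\gb\dw|^2+|\lapl\dw|^2&\le|\dy(\pss,\dw)+\dy(\dps,\w)|^2\\
	&\le c\,\bigl(|\gb\ws|^2+|\gb\w|^2\bigr)\,|\gb\dw|^2.
\end{align*}
By \eqref{q:interp}, $|\lapl\dw|^2\ge(N/c)\,|\gb\dw|^2-o(1)$.
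In view of \eqref{q:ens} and the third condition in \eqref{q:classical}, Lemma~\ref{t:gronwall} applies with $\xi=|\gb\dw|^2$ and $\Lambda=N/c$.
Hence $|\dw|\le|\gb\dw|\to0$.
\end{proof}


\end{document}
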